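\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\bG{{\mathbb G}}
\newcommand\cA{{\mathcal A}}
\newcommand\cL{{\mathcal L}}
\newcommand\cO{{\mathcal O}}
\newcommand\fm{{\mathfrak m}}
\newcommand\fc{{\mathfrak c}}
\newcommand\oH{\overline{H}}
\newcommand\omu{\overline{\mu}}
\newcommand\charc{\operatorname{char}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Kern{\operatorname{Ker}}
\newcommand\Lie{\operatorname{Lie}}
\newcommand\Spec{\operatorname{Spec}}
\newcommand\Tor{\operatorname{Tor}}

\title[Coherent cohomology of group schemes]{The coherent cohomology ring
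of a group scheme over a Dedekind domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a flat separated group scheme of finite type over a Dedekind
domain. We show that the cohomology ring $H^*(G)$ of its structure sheaf
is generated by $H^1(G)$ over $\cO(G)$, that its torsion ideal is
generated in degree $1$, and that the quotient by this ideal is an
exterior algebra. Generation in degree $1$ fails over every noetherian
local ring whose maximal ideal is not principal.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Given a scheme $X$ over a ring $R$, we write $H^*(X)$ for the graded
$R$-algebra $\bigoplus_{i \geq 0} H^i(X,\cO_X)$, and $\cO(X)$ for
$H^0(X)$. If $G$ is a group scheme with multiplication $\mu$, a class
$\gamma \in H^*(G)$ is called \emph{primitive} if it is killed by
\[ \omu := \mu^* - p_1^* - p_2^* : H^*(G) \longrightarrow H^*(G \times G). \]

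Suppose that $R$ is a field and $G$ is of finite type. Extending a
theorem of Serre on abelian varieties, Brion proved in
\cite[Thm.~1.1]{Brion} that $H^1(G)$ is a free $\cO(G)$-module of finite
rank and that $H^*(G)$ is its exterior algebra. If $G$ is connected, he
also showed that $H^*(G) \cong \cO(G) \otimes \Lambda^*(P)$ as Hopf
algebras, where $P$ is the space of primitive classes of degree $1$, and
that there are no nonzero primitive classes of higher degree. In the
introduction of that paper, he asked for a description of $H^*(G)$ over a
discrete valuation ring.

\medskip

For abelian schemes, $H^*(G)$ is still the exterior algebra of a
projective module (see \cite[Prop.~2.5.2]{BBM}). Without properness, the
situation is quite different. Already for an extension of an elliptic
curve by $\bG_m$, the module $H^1(G)$ may have infinitely generated
torsion, and $H^*(G)$ need not be an exterior algebra
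(Example~\ref{ex:tor}). We show that degrees $0$ and $1$ nevertheless
govern the whole ring. Denote by $\oH^*(G)$ the quotient of $H^*(G)$ by
its $R$-torsion.

\begin{theorem}\label{thm:main}
Let $G$ be a flat separated group scheme of finite type over a Dedekind
domain $R$.
\begin{enumerate}
\item[(i)] The $\cO(G)$-algebra $H^*(G)$ is generated by $H^1(G)$.
\item[(ii)] For any nonzero $a \in R$, the ideal of $H^*(G)$ formed by
the classes killed by $a$ is generated by its component of degree $1$.
\item[(iii)] For any $R$-algebra $R'$, the $\cO(G_{R'})$-algebra
$H^*(G_{R'})$ is generated by the image of $H^1(G)$.
\item[(iv)] There is a torsion-free $R$-module $P$ of finite rank such
that
\[ \oH^*(G) \cong \cO(G) \otimes_R \Lambda^*(P) \]
as graded algebras. If the generic fiber of $G$ is connected, this is an
isomorphism of Hopf algebras, with $P$ primitive.
\item[(v)] Every primitive class of degree $\geq 2$ in $H^*(G)$ is zero.
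\end{enumerate}
\end{theorem}

No assumption is made on smoothness, connectedness or characteristics.
The theorem tells exactly when the description over a field persists:

\begin{corollary}\label{cor:flat}
For $G$ as above, the following are equivalent:
\begin{enumerate}
\item[(a)] $\cO(G) \to \cO(G_{R/\fm})$ is surjective for every maximal
ideal $\fm$;
\item[(b)] $H^1(G)$ is torsion-free;
\item[(c)] $H^*(G) \cong \cO(G) \otimes_R \Lambda^*(P)$ for a flat
$R$-module $P$.
\end{enumerate}
Under these conditions, $H^*(G)$ commutes with every base change.
\end{corollary}

The assumption on the base is sharp. Indeed, by the next result,
assertion (i) holds for all $G$ over a given noetherian local domain only
if that domain is a field or a discrete valuation ring.

\begin{proposition}\label{prop:sharp}
Let $R$ be a noetherian local ring whose maximal ideal is not principal.
There is a semi-abelian scheme $G$ over $R$ such that $H^*(G)$ is not
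generated by $\cO(G)$ and $H^1(G)$.
\end{proposition}

We do not give a presentation of the torsion part of $H^*(G)$ by
relations. In characteristic $2$, even the square of a class of degree
$1$ may be nonzero (Example~\ref{ex:two}).

\medskip

The proof of Theorem~\ref{thm:main} uses Brion's theorem on each fiber,
and follows his reduction to the anti-affine part. This leaves us with a
commutative group scheme $N$ over a discrete valuation ring. As in
Browder's work on $H$-spaces \cite{Browder}, the Bockstein spectral
sequence of $N$ consists of Hopf algebras. We show that each page is an
exterior algebra over its component of degree $0$
(Proposition~\ref{prop:pages}). This does not suffice: $H^*(N)$ may
contain infinitely divisible torsion, so a permanent cycle need not come
from a class on $N$. To lift the primitive classes, we realize them by
extensions of group schemes (Proposition~\ref{prop:prim}) and apply the
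following result.

\begin{theorem}\label{thm:lift}
Let $R$ be a discrete valuation ring with uniformizer $\pi$, and $N$ a
commutative flat separated group scheme of finite type over $R$. For any
$n \geq 1$, every commutative extension of $N_{R/\pi^n}$ by $\bG_a$ lifts
to a commutative extension of $N$ by $\bG_a$.
\end{theorem}

This is classical for abelian schemes, and for finite flat group schemes
it follows from a duality formula of Grothendieck (see
\cite[\S 14]{MM}). For recent results on extensions by $\bG_m$ over a
general base, see \cite{RR}.

\medskip

Section~\ref{sec:field} gathers three lemmas over a field.
Theorem~\ref{thm:lift} is proved in Section~\ref{sec:ext}, and is applied
to the cohomology of commutative groups in Section~\ref{sec:comm}.
Section~\ref{sec:fin} contains the proofs of the remaining statements,
and examples.

\section{Hopf algebras and symmetric cocycles}
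\label{sec:field}

In this section, $k$ is an algebraically closed field. An algebraic group
is a group scheme of finite type over $k$.

Let $E$ be a nonnegatively graded Hopf algebra which is commutative and
cocommutative in the graded sense. The inclusion of $E^0$ is split by the
projection. By the fundamental theorem on Hopf modules, we thus have
\begin{equation}\label{eqn:split}
E \cong E^0 \otimes E^c,
\end{equation}
where $E^c \cong E \otimes_{E^0} k$ is the connected Hopf subalgebra of
coinvariants. We say that $E$ is \emph{exterior} if
$E \cong \cO(Q) \otimes \Lambda^*(P)$, where $Q$ is a commutative affine
algebraic group and $P$ is a finite-dimensional space of primitive
elements of degree $1$. Then $E$ has no nonzero primitive element of
degree $\geq 2$. By (\ref{eqn:split}) and \cite[Thm.~1.1]{Brion},
$H^*(N)$ is exterior for any commutative algebraic group $N$.

\begin{lemma}\label{lem:hopf}
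Let $E$ be an exterior Hopf algebra, and $d$ a differential of degree $1$
which is a derivation and a coderivation. Then $E' := H(E,d)$ is
exterior.
\end{lemma}

\begin{proof}
Since $d$ preserves primitive elements, we have $d(P) = 0$. Choose a
basis $\xi_1,\ldots,\xi_n$ of $P$ and write
$df = \sum \partial_i(f) \xi_i$ for $f \in \cO(Q)$. The $\partial_i$ are
derivations, and are invariant because $d$ is a coderivation. So $(E,d)$
is the Koszul complex of the elements $\partial_i \in \Lie(Q)$ acting on
$\cO(Q)$.

Assume that $\charc(k) = 0$. Then $Q = M \times V$, where $M$ is
diagonalizable and $V$ is a vector group. For a character $\chi$ of $M$,
each $\partial_i$ acts on $\chi \cO(V)$ as the scalar $d\chi(\partial_i)$
plus a locally nilpotent operator. Hence only the subgroup $X$ of
characters for which all these scalars vanish contributes to $E'$. In
suitable bases, the component of $\partial_i$ along $V$ is
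$\partial/\partial x_i$ for $i \leq s$, and is $0$ for $i > s$. By the
Poincar\'e lemma,
$E' = k[X] \otimes k[x_i, i > s] \otimes \Lambda^*(\xi_i, i > s)$.

Assume that $\charc(k) > 0$. Let $D \subset Q$ be the subgroup of height
$\leq 1$ whose restricted Lie algebra is generated by the $\partial_i$.
Then $E'^0 = \cO(Q/D)$. Now $E$ is a bounded complex of flat
$\cO(Q/D)$-modules, with free cohomology by (\ref{eqn:split}). So
$E'^c = E' \otimes_{\cO(Q/D)} k$ is the cohomology of the Koszul complex
of $\cO(D)$. The dual algebra of $\cO(D)$ is a quotient $S/I$ of
$S := k[\partial_1,\ldots,\partial_n]$, and hence $E'^c$ is dual to
$\Tor^S_*(k,S/I)$. Let $P'$ be the component of degree $1$ of $E'^c$. It
is dual to $I/(\partial_1,\ldots,\partial_n)I$, so $\dim P' \geq n$ by
Krull's height theorem.

The elements of $P'$ are primitive. They have square zero, as do all
elements of $E^1$. We obtain a morphism of Hopf algebras
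$\Lambda^*(P') \to E'^c$, which is injective since it is so on primitive
elements. By \cite[Thm.~4.4]{MilnorMoore}, $E'^c$ is free over
$\Lambda^*(P')$. As $E'^c$ vanishes in degrees $> n$, it equals
$\Lambda^*(P')$.
\end{proof}

For a commutative group scheme $Q$, we denote by $\delta$ the Hochschild
differential on the cochains $\cO(Q^j)$ with trivial coefficients. For
$b \in \cO(Q^2)$, put $b^t(u,v) := b(v,u)$. A $3$-cocycle $a$ is a
\emph{Harrison cocycle} if
\[ \sigma(a)(u,v,w) := a(u,v,w) - a(v,u,w) + a(v,w,u) \]
vanishes. A direct computation gives
\begin{equation}\label{eqn:shuffle}
\sigma(\delta b)(u,v,w) = c(u,v+w) - c(u,v) - c(u,w),
\quad \text{where } c := b - b^t.
\end{equation}
In particular, $\delta b$ is a Harrison cocycle if $b$ is symmetric. We
call a tensor \emph{alternating} if it has the form $b - b^t$. If
$V \subset W$ are vector spaces, then an alternating tensor of
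$W \otimes W$ which lies in $V \otimes V$ is alternating there, as one
sees by applying a retraction.

\begin{lemma}\label{lem:har}
On a commutative affine algebraic group $Q$, every Harrison cocycle is
the coboundary of a symmetric cochain.
\end{lemma}

\begin{proof}
The addition of $Q$ induces a coproduct on the Hochschild cohomology
$H^*(Q,k)$. On cochains, this is given by shuffles; its component
\begin{equation}\label{eqn:cop}
H^3(Q,k) \longrightarrow H^1(Q,k) \otimes H^2(Q,k)
\end{equation}
is induced by $\sigma$. We claim that (\ref{eqn:cop}) is injective. Since
$Q$ is the product of a diagonalizable group and a unipotent group, we
may assume that $Q$ is unipotent. The dual algebra of $\cO(Q)$ is then
the affine algebra of an infinitesimal formal group. By the theorem of
Dieudonn\'e and Cartier, it is a completed tensor product of algebras of
the form $k[[t]]$ or $k[t]/(t^{p^m})$ (see
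\cite[Exp.~VIIB, \S 5.2]{SGA3}; only $k[[t]]$ occurs in characteristic
$0$). Thus (\ref{eqn:cop}) is a direct limit of transposes of product
maps
\[ \Tor_1^S(k,k) \otimes \Tor_2^S(k,k) \longrightarrow \Tor_3^S(k,k), \]
where $S$ is a finite such tensor product. These are surjective, because
$\Tor_*^S(k,k)$ is the tensor product of an exterior algebra on
generators of degree $1$ and a divided power algebra on generators of
degree $2$ (see \cite{Tate}). This proves the claim.

Hence any Harrison cocycle is a coboundary $\delta b$. By
(\ref{eqn:shuffle}), the alternating tensor $b - b^t$ is biadditive, that
is, it lies in $\Hom(Q,\bG_a)^{\otimes 2}$. So it equals $b' - b'^t$ with
$b'$ biadditive. Then $b - b'$ is symmetric and
$\delta(b - b') = \delta b$.
\end{proof}

For a commutative group scheme $N$ over any ring, we write $\Ext^i(N)$
for $\Ext^i(N,\bG_a)$, computed in abelian fppf sheaves on the big site.
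If $N$ is affine, then $\Ext^1(N)$ is the group of symmetric $2$-cocycles
modulo coboundaries. The following lemma is known (see \cite{Oort} for
extensions of commutative algebraic groups); we include a short proof.

\begin{lemma}\label{lem:res}
If $N'$ is a subgroup scheme of a commutative algebraic group $N$, then
$\Ext^1(N) \to \Ext^1(N')$ is surjective.
\end{lemma}

\begin{proof}
Recall that any commutative algebraic group has an affine subgroup scheme
whose quotient is an abelian variety.

In characteristic $0$, choose such subgroups $L' \subset N'$ and
$L \subset N$ with $L' \subset L$. The map
$\Ext^1(N'/L') \to \Ext^1(N')$ is surjective since $\Ext^1(L') = 0$. The
map $\Ext^1(N/L) \to \Ext^1(N'/L')$ is surjective by Poincar\'e
reducibility, since $N'/L' \to N/L$ has finite kernel. The assertion
follows.

Now let $\charc(k) = p > 0$. If $N$ is affine, then $\Ext^1(N)$ is the
cokernel of the Verschiebung on the Dieudonn\'e module of its unipotent
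part, and we conclude by exactness of the Dieudonn\'e functor (see
\cite[V, \S 1]{DG}).

In general, let $L \subset N$ be affine with $Y := N/L$ an abelian
variety, and let $L_1$ be the preimage of $Y[p]$. Since $p_Y$ acts by
zero on $\Ext^*(Y)$, the restriction maps $\Ext^1(N) \to \Ext^1(L_1)$ and
$\Ext^2(Y) \to \Ext^2(Y[p])$ are injective. The connecting map
$\Ext^1(L) \to \Ext^2(Y[p])$ vanishes by the affine case. So
$\Ext^1(L) \to \Ext^2(Y)$ vanishes too, and $\Ext^1(N) \to \Ext^1(L)$ is
surjective. We may therefore choose an affine subgroup $L' \subset N'$
with $\Ext^1(N') \to \Ext^1(L')$ injective, and then an $L$ as above
which contains $L'$. The composite
$\Ext^1(N) \to \Ext^1(L) \to \Ext^1(L')$ is surjective, and this yields
the assertion.
\end{proof}

\section{Extensions by the additive group}
\label{sec:ext}

Let $R$ be a discrete valuation ring with uniformizer $\pi$, fraction
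field $K$ and residue field $k$. Put $R_n := R/\pi^n$ and
$X_n := X_{R_n}$. In this section, a \emph{group} is a commutative flat
separated group scheme of finite type over $R$.

We use two results of Anantharaman on flat separated group schemes of
finite type over $R$, commutative or not. The quotient of such a group
scheme by a flat closed normal subgroup scheme is again one
\cite[Thm.~4.C]{Ana}; and such a group scheme is affine if its generic
fiber is affine \cite[Prop.~2.3.1]{Ana}.

A group $N$ has a functorial resolution by finite sums of sheaves
${\mathbb Z}[N^j]$ (Breen and Deligne; see \cite[Lecture~IV]{Scholze}, or
\cite[2.1.5]{BBM} for the low degrees that we need). As the $N^j$ are
flat, it follows that $\mathrm{R}\!\Hom(N,\bG_a)$ commutes with derived
base change. So $\Ext^i(N)$ commutes with flat base change (and likewise
over a field, so that Lemma~\ref{lem:res} holds over $K$), and we have
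exact sequences
\[ 0 \longrightarrow \Ext^1(N)/\pi^n \longrightarrow \Ext^1(N_n)
\stackrel{\partial_n}{\longrightarrow} \Ext^2(N)[\pi^n]
\longrightarrow 0. \]
The injection $\pi^{n-1} : k \to R_n$ induces a map
$\Ext^1(N_k) \to \Ext^1(N_n)$, and
\begin{equation}\label{eqn:bock}
\partial_n(\pi^{n-1} c) = \partial_1(c) \quad (c \in \Ext^1(N_k)).
\end{equation}

We say that $N$ is \emph{good} if $\Ext^2(N)$ is torsion-free;
equivalently, if $\Ext^1(N) \to \Ext^1(N_k)$ is surjective.
Theorem~\ref{thm:lift} asserts that all groups are good. This property
may be checked after any extension of discrete valuation rings. Thus
\emph{we assume from now on that $R$ is complete and $k$ is algebraically
closed}, and we allow finite extensions of $K$. In equal characteristic,
we identify $R$ with $k[[\pi]]$.

\begin{lemma}\label{lem:perm}
{\rm (i)} Let $u : N \to M$ be a homomorphism of groups such that $u_k$
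is a closed immersion. If $M$ is good, then so is $N$.

{\rm (ii)} Let $0 \to N' \to N \to N'' \to 0$ be an exact sequence of
groups. If $N'$ and $N''$ are good, then so is $N$.
\end{lemma}

\begin{proof}
Assertion (i) follows from Lemma~\ref{lem:res}. In (ii), the connecting
map $\Ext^1(N') \to \Ext^2(N'')$ has torsion image, by the same lemma
over $K$. So it vanishes, and
$0 \to \Ext^2(N'') \to \Ext^2(N) \to \Ext^2(N')$ is exact.
\end{proof}

For a closed subgroup scheme $D \subset N_k$, let $N^D$ be the dilatation
of $N$ along $D$ (see \cite[\S 3.2]{BLR}). This is a group with generic
fiber $N_K$. Its points with values in a flat $R$-scheme $X$ are the
morphisms $X \to N$ that send $X_k$ to $D$. We write $N^e$ when $D$ is
trivial.

We call a group $J$ \emph{standard} if it is $\bG_a$, $\bG_m$ or an
abelian scheme; in equal characteristic, we also require that
$J = J_k \times_k R$. Every nontrivial commutative algebraic group over
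$k$ has a nonzero homomorphism to $J_k$ for some standard $J$. Indeed,
this is clear for affine groups. Also, every abelian variety over $k$ is
isogenous to a principally polarized one, and the latter lifts to the
Witt ring (see \cite[\S 2.4]{Oort2}).

\begin{lemma}\label{lem:disc}
If $J$ is standard, then $N := J^e$ is good.
\end{lemma}

\begin{proof}
Let $\Phi(x,y)$ be the formal group law of $J$, of dimension $g$. Then
$N_n$ is the affine $g$-space with the group law
$\pi^{-1}\Phi(\pi x,\pi y)$, and $N_k = \bG_a^g$. If $\charc(k) = 0$,
then $\Ext^1(N_k) = 0$. So we may assume that $\charc(k) = p > 0$. Let
$c$ be a symmetric $2$-cocycle on $N_k$, homogeneous of some degree $q$.
It suffices to show that $\partial_1(c) = 0$.

Suppose that $\charc(K) = p$, so that $\Phi$ is defined over $k$. There
is a symmetric $2$-cocycle $\gamma \in k[[x,y]]$ for $\Phi$ with lowest
term $c$. To construct it, start from $\gamma = c$. At each stage, the
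lowest term of $\delta \gamma$ is a Harrison cocycle on $\bG_a^g$ of
degree $> q$. By Lemma~\ref{lem:har}, we may remove it by a symmetric
correction of the same degree.

Choose $m$ with $p^m > q$. Then $\gamma$ defines an extension of the
$m$th Frobenius kernel of $J_k$, which comes from an extension of $J_k$
by Lemma~\ref{lem:res}. Pull the latter back to $J$, and then to $N$. The
map $N_{q+1} \to J_{q+1}$ factors through the Frobenius kernel. Hence the
resulting class in $\Ext^1(N)$ reduces on $N_{q+1}$ to the cocycle
$\gamma(\pi x,\pi y) = \pi^q c(x,y)$. Now (\ref{eqn:bock}) gives
$\partial_1(c) = 0$.

Suppose that $\charc(K) = 0$. The coefficients of degree $d$ of the
logarithm and of the exponential of $\Phi$ lie in $d^{-1} R$ and
$(d!)^{-1} R$ respectively. So for large $m$, the series
\[ p^m \pi^{-1} \log(\pi x), \qquad \pi^{-1} \exp(p^m \pi x) \]
have coefficients in $R$ that tend to $0$. For all $n$, they define
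homomorphisms $N_n \to \bG_{a,R_n}^g \to N_n$ whose composite is
multiplication by $p^{2m}$. By Lazard's lemma \cite[Lemme~3]{Lazard}, the
module $\Ext^1(\bG_{a,R_n})$ is generated by the cocycles
\begin{equation}\label{eqn:laz}
p^{-1}\big((x+y)^{p^j} - x^{p^j} - y^{p^j}\big) \quad (j \geq 1),
\end{equation}
and hence is killed by $p$. Thus $p^{2m+1}$ kills $\Ext^1(N_n)$ for all
$n$.

On the other hand, a symmetric cocycle on $N_n$ lifts to a symmetric
cochain on $N_{n+1}$. The coboundary of this lift is $\pi^n$ times a
Harrison cocycle on $N_k$, so the lift can be corrected to a symmetric
cocycle by Lemma~\ref{lem:har}. Hence $c$ lifts to some
$c_n \in \Ext^1(N_n)$ for every $n$. For large $n$ we get
$\pi^{n-1} c = \pi^{n-1} c_n = 0$, and we conclude by (\ref{eqn:bock})
again.
\end{proof}

\begin{lemma}\label{lem:dil}
Every dilatation $N^D$ of a good group $N$ is good.
\end{lemma}

\begin{proof}
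Assume first that $D$ is the kernel of a homomorphism
$\chi : N_k \to J_k$ with $J$ standard. Let $M$ be the dilatation of
$N \times J$ along the graph of $\chi$. Since $J$ is smooth, every point
of $N_k$ has an \'etale neighborhood $U \to N$ on which $\chi$ lifts to a
morphism $U \to J$. Translation by this lift identifies $M \times_N U$
with $U \times J^e$. We thus have an exact sequence
\[ 0 \longrightarrow J^e \longrightarrow M \longrightarrow N
\longrightarrow 0, \]
and $M$ is good by Lemmas~\ref{lem:perm} and~\ref{lem:disc}. By the
universal property, $N^D$ is the schematic closure of $N_K \times 0$ in
$M$. So $N^D$ is good by Lemma~\ref{lem:perm}(i).

In general, we argue by noetherian induction on $Y := N_k/D$. If
$Y \neq 0$, choose a nonzero homomorphism $Y \to J_k$ with $J$ standard,
and write its kernel as $D'/D$. Then $N^{D'}$ is good by the first case.
Moreover, $N^D$ is the dilatation of $N^{D'}$ along the preimage of $D$.
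The quotient of $(N^{D'})_k$ by this preimage embeds in
$D'/D \subsetneq Y$, so the induction hypothesis applies.
\end{proof}

The next proof uses the sequence of dilatations attached to a
homomorphism, as in \cite[\S 1]{WW} for affine groups.

\begin{lemma}\label{lem:gen}
Let $u : N \to M$ be a homomorphism of groups such that $u_K$ is a closed
immersion. If $M$ is good, then so is $N$.
\end{lemma}

\begin{proof}
Put $M^{(0)} := M$ and $u^{(0)} := u$. Inductively, let $D_j$ be the
image of $N_k$ under $u^{(j)}$, let $M^{(j+1)}$ be the dilatation of
$M^{(j)}$ along $D_j$, and let $u^{(j+1)} : N \to M^{(j+1)}$ be the lift
of $u^{(j)}$. All the $M^{(j)}$ are good by Lemma~\ref{lem:dil}. The
kernels of the $u^{(j)}_k$ decrease, so they stabilize to some
$Z \subset N_k$. By Lemma~\ref{lem:perm}(i), it suffices to show that $Z$
is trivial.

Let $z \in Z(k)$ and $B := \cO_{N,z}$. Let $C$ be the direct limit of the
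local rings of the $M^{(j)}$ at the origin of the special fiber. Then $C$
is flat over $R$ and maps to $B$; the unit sections give an augmentation
$C \to R$. Since $M^{(j+1)}_k \to M^{(j)}_k$ factors through $D_j$, the
ring $C/\pi$ is the local ring of $N_k/Z$ at the origin. So $B/\pi$ is
flat over $C/\pi$. By the fiberwise criterion for nilpotent ideals,
$B/\pi^n$ is flat over $C/\pi^n$ for all $n$.

Now $B' := B \otimes_C R$ is a nonzero quotient of $B$, with
$B'/\pi = \cO_{Z,z}$. Each $B'/\pi^n$ is flat over $R_n$; as $B'$ is
noetherian and local, it is flat over $R$. But $B'$ is a quotient of the
local ring of $\Kern(u)$ at $z$, and the ideal of the unit section in
$\Kern(u)$ is $\pi$-power torsion. Hence $z$ lies on the unit section and
$B' = R$. Thus $Z$ is trivial.
\end{proof}

We now treat groups whose generic fiber is an abelian variety.

\begin{lemma}\label{lem:ab}
Let $A$ be an abelian variety over $K$ with semi-abelian reduction, and
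$\cA$ the neutral component of its N\'eron model.
\begin{enumerate}
\item[(i)] $\cA$ is good.
\item[(ii)] For any group $N$ with $N_K = A$, there is an integer
$n \geq 1$ such that $n_A$ extends to a homomorphism $N \to \cA$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Define $\cA'$ likewise for the dual of $A$, and let $Y$, $Y'$ be the
abelian quotients of $\cA_k$, $\cA'_k$. By Grothendieck, the Poincar\'e
biextension extends to $(\cA,\cA')$, and its special fiber is the
pull-back of a biextension that identifies $Y'$ with the dual of $Y$ (see
\cite[Exp.~VIII, \S 7 and Exp.~IX, \S 5]{SGA7}). Restricting it to
tangent vectors, we get a map $\Lie(\cA') \to \Ext^1(\cA)$ which lifts
\[ \Lie(\cA'_k) \longrightarrow \Lie(Y') = \Ext^1(Y)
\longrightarrow \Ext^1(\cA_k). \]
Both arrows are surjective, the second because $\Ext^1$ vanishes on tori.

(ii) The scheme $N$ is integral. Let $\eta$ be a generic point of $N_k$,
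let $B := \cO_{N,\eta}$, and let $B'$ be the normalization of $B$; it is
a semi-local Dedekind domain, finite over $B$. Let $a \in A(K(A))$ be the
tautological point. We first show that some multiple of $a$ lies in
$\cA(B)$.

Being semi-abelian, $\cA_{B'}$ is the neutral component of the N\'eron
model over $B'$ (see \cite[\S 7.4]{BLR}). So $ma \in \cA(B')$ for some
$m \geq 1$, which we choose to work for all $\eta$. If $B' = B$ we are
done. This is always the case if $\charc(k) = 0$, since $N$ is then
smooth. So assume that $B' \neq B$ and $\charc(k) = p > 0$.

Let $N' \subset N \times \cA$ be the schematic closure of the graph of
$m_A$. The homomorphism $N'_k \to N_k$ has all generic points in its
image, so it is surjective. Since both groups have dimension $\dim A$,
its kernel $Z$ is finite; let $m'$ be an integer that kills $Z$. Then
$m'$ times the projection $N'_k \to \cA_k$ factors through $N'_k/Z$, a
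subgroup of $N_k$ containing $(N_k)_{\mathrm{red}}$. It follows that the
reduction of $m'ma$ modulo the radical of $B'$ comes from a point of
$\cA$ over the residue field of $B$.

Let $\fc$ be the conductor of $B'/B$, and lift this point to
$b \in \cA(B/\fc)$. Then $m'ma - b \in \cA(B'/\fc)$ vanishes modulo the
nilradical. As $p$ is nilpotent in $B'/\fc$, this element is killed by
some $p^s$. So $p^s m'ma$ modulo $\fc$ comes from $\cA(B/\fc)$. Since
$B = B' \times_{B'/\fc} B/\fc$, we get $p^s m'ma \in \cA(B)$.

Thus some $n_A$ extends to a morphism $f : U \to \cA$, where
$U \subset N$ is open, contains $N_K$, and is dense in $N_k$. The
addition $U \times U \to N$ is faithfully flat. The morphism
$(x,y) \mapsto f(x) + f(y)$ descends along it, because it does so over
$K$. This gives the required homomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
The group $\bG_m$ is good since $\Ext^1(\bG_{m,k}) = 0$, and $\bG_a$ is
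good since the cocycles (\ref{eqn:laz}) have integer coefficients.

Suppose that $N_K$ embeds in $\bG_{a,K}$. After scaling, the embedding
extends to $N \to \bG_a$, so $N$ is good by Lemma~\ref{lem:gen}.

Suppose that $N_K$ embeds in $\bG_{m,K}$ via a character $\chi$. Then $N$
is affine. Let $m \geq 0$ be minimal such that
$f := \pi^m \chi \in \cO(N)$. We have $f \otimes f = \pi^m \mu^*(f)$. If
$m > 0$, this forces $f \in \pi\cO(N)$, a contradiction. So $\chi$, and
likewise $\chi^{-1}$, is regular on $N$, and Lemma~\ref{lem:gen} applies
again.

Suppose that $N_K$ is affine. After a finite extension of $K$, it has a
filtration whose quotients embed in $\bG_a$ or $\bG_m$. Taking schematic
closures and using Lemma~\ref{lem:perm}(ii), we see that $N$ is good.

After a finite extension of $K$, any $N_K$ is an extension of an abelian
variety with semi-abelian reduction by an affine group. By
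Lemma~\ref{lem:perm}(ii), we may thus assume that $N_K$ is such an
abelian variety. Let $u : N \to \cA$ be as in Lemma~\ref{lem:ab}, and let
$F$ be the schematic closure of the finite group $\Kern(u_K)$. Then $F$
is good by the previous case, and $N/F$ is good by Lemmas~\ref{lem:ab}
and~\ref{lem:gen}. Hence $N$ is good.
\end{proof}

\section{The cohomology algebra of a commutative group}
\label{sec:comm}

We keep the assumptions on $R$, and fix a group $N$ as in
Section~\ref{sec:ext}.

Let $X$ be a flat separated $R$-scheme of finite type. The connecting map
\[ \beta_r : H^i(X_r) \longrightarrow H^{i+1}(X) \]
is $H^*(X)$-linear. Its image is $H^{i+1}(X)[\pi^r]$, and its kernel is
the image of $H^i(X)$. The Bockstein spectral sequence of $X$ has pages
$E_r(X) = Z_r(X)/B_r(X)$ for $r \geq 1$, where
\begin{align*}
Z_r(X) &= \text{image of } H^*(X_r) \to H^*(X_k), \\
B_r(X) &= \text{image of } H^*(X)[\pi^{r-1}] \to H^*(X_k) \\
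&= \text{kernel of } \pi^{r-1} : H^*(X_k) \to H^*(X_r),
\end{align*}
and the differential $d_r$ is induced by $\beta_r$. Note that
$B_r^0(X) = 0$.

The cohomology of $X \times X'$ is computed by a tensor product of
\v{C}ech complexes of flat modules. By induction on $r$, this yields
isomorphisms of complexes
$E_r(X) \otimes E_r(X') \cong E_r(X \times X')$. Hence $E_r(N)$ is a
commutative and cocommutative graded Hopf algebra, on which $d_r$ is a
derivation and a coderivation. Since $E_1(N) = H^*(N_k)$ is exterior,
Lemma~\ref{lem:hopf} gives:

\begin{proposition}\label{prop:pages}
Each page is an exterior Hopf algebra:
\[ E_r(N) \cong \cO(Q_r) \otimes \Lambda^*(P_r). \]
\end{proposition}

For abelian varieties over a field, the following result goes back to
Serre (see \cite[Chap.~VII]{Serre}). Here $\cO(N_n)$ need not be flat
over $R_n$, and the pages $E_r$ make up for this.

\begin{proposition}\label{prop:prim}
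Every primitive class in $H^1(N_n)$ is the class of the $\bG_a$-torsor
underlying a commutative extension of $N_n$ by $\bG_a$.
\end{proposition}

\begin{proof}
Let $Y \to N_n$ be a $\bG_a$-torsor with primitive class. Then there is a
morphism $Y \times Y \to Y$, $(y,y') \mapsto yy'$, which lifts the
addition of $N_n$ and satisfies $(y+s)(y'+t) = yy' + s + t$ for $s,t$ in
$\bG_a$. We may modify this law by any $b \in \cO(N_n^2)$. Define
$c \in \cO(N_n^2)$ and $a \in \cO(N_n^3)$ by
\[ c = yy' - y'y, \qquad a = y(y'y'') - (yy')y''. \]
Modifying the law by $b$ adds $b - b^t$ to $c$, and $\delta b$ to $a$.

For $0 \leq s < n$, let $F^s \subset \cO(N_n^j)$ be the kernel of
reduction modulo $\pi^s$, and put $F^n = 0$. Division by $\pi^s$ gives
\[ F^s/F^{s+1} \cong E^0_{n-s}(N^j) = \cO(Q_{n-s})^{\otimes j}, \]
compatibly with $\delta$ and with permutations of the variables.

We first make the law commutative. Choose a dense affine open
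$U \subset N_n$. The torsor $Y$ is trivial over $U$. The addition
$U \times U \to N_n$ factors through the symmetric square of $U$, which
is affine; so the pull-back of $Y$ to $U \times U$ has a symmetric
section. It follows that there is a commutative law over $U \times U$.
Comparing it with ours, we see that $c \vert_{U \times U}$ is
alternating. In a basis of the free $R_n$-module $\cO(U)$, this means
that its matrix is antisymmetric with zero diagonal.

Suppose that $c \in F^s$, with class
$\bar c \in \cO(Q_{n-s})^{\otimes 2}$. By the above, $\bar c$ is
alternating in $\cO(U_k)^{\otimes 2}$. As $N_k$ has no embedded points,
$\cO(Q_{n-s})$ injects into $\cO(U_k)$. So $\bar c = \bar b - \bar b^t$
with $\bar b \in \cO(Q_{n-s})^{\otimes 2}$. Lifting $\bar b$ to $F^s$ and
modifying the law, we achieve $c \in F^{s+1}$. After finitely many steps,
$c = 0$.

The pentagon identity says that $a$ is a cocycle, and commutativity
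implies that $\sigma(a) = 0$. Suppose that $a \in F^s$. Its class is a
Harrison cocycle on $Q_{n-s}$, so it equals $\delta \bar b$ with $\bar b$
symmetric, by Lemma~\ref{lem:har}. Lifting a basis of $\cO(Q_{n-s})$ to
$\cO(N_{n-s})$, we lift $\bar b$ to a symmetric element of $F^s$.
Modifying the law, we achieve $a \in F^{s+1}$ and keep $c = 0$. After
finitely many steps, $a = 0$.

The law is now commutative and associative. Its translations are
isomorphisms, being morphisms of torsors, and $Y$ has a section over the
unit of $N_n$. So $Y$ is a commutative group scheme, and an extension of
$N_n$ by $\bG_a$.
\end{proof}

\begin{proposition}\label{prop:tors}
Let $r \geq 1$.
\begin{enumerate}
\item[(i)] Every element of $P_r$ is represented by the reduction of a
class in $H^1(N)$.
\item[(ii)] The map $\cO(N_r) \otimes_R H^*(N) \to H^*(N_r)$ is
surjective.
\item[(iii)] $H^*(N)[\pi^r] = H^1(N)[\pi^r] \cdot H^*(N)$.
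\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $x \in Z^1_r(N)$ represent an element of $P_r$. Then
$\omu(x) \in B_r(N \times N)$, that is, $\pi^{r-1} x \in H^1(N_r)$ is
primitive. By Proposition~\ref{prop:prim} and Theorem~\ref{thm:lift},
this class lifts to $H^1(N)$. Thus
$\beta_1(x) = \beta_r(\pi^{r-1} x) = 0$, and $x$ lifts as well.

(ii) Let $I_r$ be the image of this map, and let $z \in H^*(N_r)$. Every
element of $\cO(Q_r)$ lifts to $\cO(N_r)$. By (i) and
Proposition~\ref{prop:pages}, we may subtract from $z$ an element of
$I_r$ so that its reduction lies in $B_r(N)$. The elements of $B_r(N)$
lift to $H^*(N)$, so we may even assume that this reduction is zero. If
$r = 1$, we are done. Otherwise $z$ is in the image of
$\pi : H^*(N_{r-1}) \to H^*(N_r)$. This map sends $I_{r-1}$ to $I_r$, and
we conclude by induction on $r$.

(iii) Apply $\beta_r$ to (ii).
\end{proof}

The K\"unneth map $H^*(X) \otimes H^*(X') \to H^*(X \times X')$ is split
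injective with torsion cokernel, for flat separated schemes of finite
type over any Dedekind domain. Hence
\begin{equation}\label{eqn:kun}
\oH^*(X) \otimes \oH^*(X') \cong \oH^*(X \times X').
\end{equation}

\begin{proposition}\label{prop:ant}
Assume that $\cO(N) = R$.
\begin{enumerate}
\item[(i)] $\oH^*(N) = \Lambda^*(\oH^1(N))$.
\item[(ii)] The $R$-algebra $H^*(N)$ is generated by $H^1(N)$.
\item[(iii)] Every primitive class of degree $i \geq 2$ in $H^*(N)$ is
zero.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Put $V := \oH^1(N)$. By Brion's theorem, $H^*(N_K) = \Lambda^*(V_K)$
with $V_K$ primitive. Thus
$\Lambda^i(V) \subset \oH^i(N) \subset \Lambda^i(V_K)$. The component of
degree $(1,\ldots,1)$ of the iterated coproduct is the antisymmetrization
map $\Lambda^i(V_K) \to V_K^{\otimes i}$. By (\ref{eqn:kun}), it sends
$\oH^i(N)$ to $V^{\otimes i}$. But $\Lambda^i(V) \to V^{\otimes i}$ is
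injective with torsion-free cokernel, since $V$ is a direct limit of free
modules. So $\oH^i(N) = \Lambda^i(V)$.

(ii) This follows from (i) and Proposition~\ref{prop:tors}(iii), by
induction on the degree.

(iii) A primitive class $y$ of degree $i \geq 2$ vanishes over $K$, so it
is torsion. We may assume that $\pi y = 0$, and write $y = \beta_1(x)$
with $x \in H^{i-1}(N_k)$. Since $\beta_1(\omu(x)) = 0$, the class
$\omu(x)$ lifts to some $z \in H^{i-1}(N \times N)$. Consequently, if
$x \in Z_r(N)$, then $d_r(x)$ is primitive of degree $i$, and so is zero.
Thus $x \in Z_r(N)$ for all $r$.

Subtracting from $z$ its restrictions to the two factors, we may assume
that these vanish. By (\ref{eqn:kun}) and the equality $\cO(N) = R$, we
then have $z = z_0 + \sum z'_j \otimes z''_j$, where $z_0$ is torsion and
the $z'_j, z''_j$ have positive degrees. Choose $r$ with
$\pi^{r-1} z_0 = 0$. In $E_r(N) \otimes E_r(N)$, the class of $\omu(x)$
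has no component of bidegree $(0,i-1)$. So the class of $x$ lies in
$\Lambda^{i-1}(P_r)$. By Proposition~\ref{prop:tors}(i), $x$ lifts to
$H^{i-1}(N)$, and hence $y = 0$.
\end{proof}

\section{The main results}
\label{sec:fin}

\subsection{Proof of Theorem~\ref{thm:main}}

For an $R$-module $M$, put $H^*(G,M) := H^*(G,\cO_G \otimes_R M)$. We
shall prove (i), (ii), (v) and the following two statements.
\begin{enumerate}
\item[(iii$'$)] $H^0(G,M) \otimes_R H^*(G) \to H^*(G,M)$ is surjective
for all $M$.
\item[(iv$'$)] $\Lambda^*_{\cO(G)}(\oH^1(G)) \to \oH^*(G)$ is an
isomorphism.
\end{enumerate}
The map in (iv$'$) is well defined, since classes of degree $1$ have
square zero on the generic fiber. All five statements may be checked
after localization at the maximal ideals and faithfully flat base change.
So we may assume that $R$ is a complete discrete valuation ring with
algebraically closed residue field.

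By the affinization theorem \cite[Exp.~VIB, Thm.~12.2]{SGA3}, the group
$G_K$ has a commutative normal subgroup scheme with only constant
functions and with affine quotient. Let $N$ be its schematic closure in
$G$. Then $N$ is flat, commutative and normal. Also $\cO(N) = R$, since
$\cO(N) \subset K$ and $N$ has a section. By Anantharaman's results,
$q : G \to G/N$ is an $N$-torsor over an affine scheme. In particular,
$\cO(G) = \cO(G/N)$.

Let $U$ be the disjoint union of the members of a finite affine open
cover of $G$. Then $\cO(U)$ is faithfully flat over $\cO(G)$, and the
pull-back of $q$ to $U$ is the projection $U \times N \to U$. Flat base
change yields isomorphisms, compatible with products,
\begin{equation}\label{eqn:desc}
\cO(U) \otimes_{\cO(G)} H^*(G,M) \cong \cO(U) \otimes_R H^*(N,M).
\end{equation}
By faithful flatness, it suffices to prove (i), (ii), (iii$'$) and
(iv$'$) for $N$. Assertions (i) and (iv$'$) hold by
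Proposition~\ref{prop:ant}, and (ii) by Proposition~\ref{prop:tors}(iii).
In (iii$'$), we may assume that $M$ is finitely generated, by taking
direct limits; then we may assume that $M = R$ or $M = R_r$, and apply
Proposition~\ref{prop:tors}(ii).

For $M = R$, the isomorphism (\ref{eqn:desc}) is induced by pull-back
under the multiplication $U \times N \to G$. If $y \in H^i(G)$ is
primitive and $i \geq 2$, its image is therefore $1 \otimes y\vert_N$.
This vanishes by Proposition~\ref{prop:ant}(iii), so $y = 0$. This proves
(v).

We now return to an arbitrary Dedekind domain $R$, with fraction field
$K$. Assertion (iii) follows from (i) and (iii$'$). By (\ref{eqn:kun}),
$\oH^*(G)$ is a graded Hopf algebra over $R$, and $\oH^1(G)$ is a Hopf
module over $\cO(G)$. The fundamental theorem on Hopf modules gives
$\oH^1(G) \cong \cO(G) \otimes_R P$, where $P$ is the submodule of
coinvariants. This module is torsion-free, and has finite rank by Brion's
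theorem. If $G_K$ is connected, then $P_K$ consists of primitive
elements, by \cite[Props.~3.3 and~3.4]{Brion}. Together with (iv$'$),
this proves (iv). \qed

\begin{proof}[Proof of Corollary~\ref{cor:flat}]
The cokernel of the map in (a) is isomorphic to $H^1(G)[\fm]$, so (a) and
(b) are equivalent. By Theorem~\ref{thm:main}(ii), (b) implies that
$H^*(G) = \oH^*(G)$, and hence (c). The converse is clear. Finally, a
bounded complex of flat modules with flat cohomology has the property
that its cohomology commutes with base change.
\end{proof}

\subsection{Examples}

Let $A$ be an abelian scheme over a local ring, and $\cL$ a line bundle
which is algebraically trivial on the fibers. The associated
$\bG_m$-torsor is a semi-abelian scheme $G(\cL)$, and we have a
decomposition of algebras
\[ H^*(G(\cL)) = \bigoplus_{n \in {\mathbb Z}} H^*(A,\cL^n). \]
We call $n$ the weight.

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
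Let $\fm$ be the maximal ideal and $k$ the residue field. Choose
$s,t \in \fm$ linearly independent modulo $\fm^2$. Put $c := 1$ if
$\charc(k) = 3$, and $c := 0$ otherwise. The equation
$y^2 + y = x(x-s)(x-c)$ defines a smooth plane cubic $E_s$ over $R$. Its
sections $o := (0,0)$ and $z := (s,0)$ meet along $\Spec(R/s)$. Take $o$
as the origin, and put $\cL_s := \cO(z - o)$.

If $n$ is invertible in $k$, then multiplication by $n$ is \'etale, so
the section $[n]z$ also meets $o$ along $\Spec(R/s)$. As
$\cL_s^n \cong \cO([n]z - o)$, the cohomology of $\cL_s^n$ is computed by
the complex $s : R \to R$. Define $E_t$ and $\cL_t$ in the same way, and
let $A := E_s \times E_t$ and $\cL := \cL_s \boxtimes \cL_t$. For such
$n$, the complex $\mathrm{R}\Gamma(A,\cL^n)$ is the Koszul complex of
$(s,t)$.

The differentials of this complex vanish modulo $\fm$, and its cycles of
degree $\leq 1$ have coefficients in $\fm$. So the classes of degree
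$\leq 1$ and weight $n$ restrict to zero on the special fiber. In any
product of total weight $1$, some factor has a weight that is invertible
in $k$. Hence the subalgebra generated in degrees $\leq 1$ restricts to
zero in weight $1$. But the generator of $H^2(A,\cL) = R/(s,t)$ has
nonzero restriction.
\end{proof}

In the next two examples, $R$ is a complete discrete valuation ring.

\begin{example}\label{ex:tor}
Let $A$ be an elliptic curve over $R$, and let $\cL$ be trivial on $A_k$
and of infinite order on $A_K$. For $G := G(\cL)$, we have $\cO(G) = R$
and $H^2(G) = 0$. Also $H^1(G)$ is the direct sum of $R$ and of one
nonzero cyclic torsion module for each $n \neq 0$. So $H^1(G)$ is not
finitely generated, and $\Lambda^2(H^1(G)) \to H^2(G)$ is not injective.

The module $P$ of Theorem~\ref{thm:main}(iv) need not be finitely
generated either. Let $G$ be the neutral component of the N\'eron model
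of an elliptic curve with bad reduction. Then $G_k$ is affine, so
$H^1(G)$ is divisible and $P \cong K$.
\end{example}

\begin{example}\label{ex:two}
Let $R = k[[\pi]]$ with $k$ algebraically closed of characteristic $2$,
and let $A$ be a constant ordinary abelian surface. Choose
$\alpha \in H^1(A_k)$ such that $\alpha$ and its Frobenius image
$F\alpha$ are linearly independent. Let $\cL$ be a deformation of the
trivial bundle on $A_k$ in the direction $\alpha$. It has local
generators $e_i$ with $e_j = (1 + \pi a_{ij}) e_i$, where the cochain
$a = (a_{ij})$ reduces to a cocycle representing $\alpha$.

The cocycle $(a_{ij} e_i)$ defines a class $x \in H^1(A,\cL)$. The
$e_i^2$ trivialize $\cL^2$ modulo $\pi^2$, and in this trivialization
$x^2$ is represented by $a_{ij} a_{jk} + \pi a_{ij}^2 a_{jk}$. The
\v{C}ech coboundary of $a$ is $\pi \, a \cup a$. As $H^2(A)$ is
torsion-free, $a \cup a$ is a coboundary. Hence $x^2$ reduces to
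$\pi \, F\alpha \cup \alpha \neq 0$ modulo $\pi^2$. Thus $H^*(G(\cL))$ is
generated in degree $1$, but is not a quotient of an exterior algebra.
\end{example}

\end{document}
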